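\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title[Essential codimension and cancellation]{Essential codimension and cancellation of absorbed summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\pae}{\mathrel{\underline{\approx}}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary proof of the uniqueness theorems by which Loreaux
and Ng extended the Brown--Douglas--Fillmore essential codimension
theorem to KK theory. It starts from the definition of KK by
homotopies, and uses neither Paschke duality nor $K_1$-injectivity. It
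also proves Szab\'o's uniqueness theorem for arbitrary absorbing
representations.
\end{abstract}

\maketitle

\section{Introduction}

When two projections $P, Q \in \mathbb{B}(l_2)$ have compact difference,
the operator $QP : P l_2 \to Q l_2$ is Fredholm. Its index is the
\emph{essential codimension} $[P:Q]$ of Brown, Douglas and Fillmore,
who stated the following result in \cite{BDF} (see \cite{BrownLee} for a
proof).

\begin{thm}
Projections $P, Q \in \mathbb{B}(l_2)$ with $P - Q \in \K$ are conjugate
by a unitary in $\mathbb{C}1 + \K$ exactly when $[P:Q] = 0$.
\label{thm:BDF}
\end{thm}

Lee \cite{Lee} interpreted $[P:Q]$ as an element of
$KK(\mathbb{C}, \K)$. From this point of view, $P$ and $Q$ should be
replaced by *-homomorphisms $\phi, \psi : \A \to \Mul(\B)$ which agree
modulo a stable C*-algebra $\B$. One then asks whether $[\phi,\psi] = 0$
in $KK(\A,\B)$ implies that a path of unitaries in $\mathbb{C}1 + \B$
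asymptotically conjugates $\phi$ to $\psi$. The main results of Loreaux
and Ng \cite[Theorems 3.3 and 3.4]{LN} say that it does in two
situations, which we restate in Theorem~\ref{thm:LN}. Our purpose is to
give a simple proof of these results.

The stable uniqueness theorem of Lin \cite{Lin} and Dadarlat--Eilers
\cite{DE} provides such a path after a third map $\theta$ has been added
to both $\phi$ and $\psi$. The problem is to do without $\theta$ when
$\phi$ and $\psi$ are absorbing. For $\B = \K$ this was done in
\cite[Theorem 3.12]{DE}. The method there, followed in \cite{LN},
represents $[\phi,\psi]$ by a unitary in the Paschke dual algebra, uses
$K_1$-injectivity of that algebra to connect the unitary to $1$, and
converts the homotopy into a path in $\mathbb{C}1 + \B$. Further cases
were treated in \cite{LNS, CGSTW, HW}. Szab\'o \cite{Szabo} then settled
the general case, proving $K_1$-injectivity of all Paschke dual algebras
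by an adaptation of an argument of Cuntz and Higson \cite{CH}. His is
the closest earlier work, and the general statement
(Theorem~\ref{thm:Uniqueness}) is due to him. Our contribution is the
proof.

The main observation is that $\theta$ can be cancelled directly. Modulo
$\B$, an absorbing $\phi$ already contains infinitely many copies of
$\theta$. Insert the extra copy among these, and let the point of
insertion run off to infinity. In the limit the insertion has no effect
on elements of $\B$, so the \emph{same} unitaries carry
$\phi \oplus \theta$ to $\phi$ and $\psi \oplus \theta$ to $\psi$. No
dual algebra appears. In particular, the structure theorems for Paschke
dual algebras in \cite[Section 2]{LN} are neither used nor reproved
here.

In Section~\ref{sec:cancellation} we prove this cancellation lemma. In
Section~\ref{sec:codimension} we combine it with stable uniqueness to
obtain the uniqueness theorems. A reader who accepts the stable
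uniqueness theorem may stop there. So that no difficulty is left inside
that citation, Section~\ref{sec:technical} proves it from the definition
of KK, by writing the required unitaries as commutators of two explicit
unitaries.

\section{Absorption and cancellation}
\label{sec:cancellation}

Throughout, $\A$ is a separable C*-algebra, $\B$ is a separable stable
C*-algebra, and $\pi : \Mul(\B) \to \C(\B) = \Mul(\B)/\B$ is the quotient
map. For a Hilbert $\B$-module $E$, we write $\mathbb{B}(E)$ and $\K(E)$
for the adjointable and the compact operators, so that
$\mathbb{B}(\B) = \Mul(\B)$ and $\K(\B) = \B$. A \emph{representation}
on $E$ is a *-homomorphism $\A \to \mathbb{B}(E)$. Since $\B$ is stable,
$H \otimes \B \cong \B$ for every nonzero separable Hilbert space $H$.
Thus direct sums of representations on $\B$, including the infinite
repeat $\theta^{\infty} = 1 \otimes \theta$ on $l_2 \otimes \B$, can be
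regarded as representations on $\B$.

For representations $\phi$ on $E$ and $\rho$ on $F$, write
$\phi \sim \rho$ if some unitary $W : E \to F$ satisfies
$W\phi(a)W^* - \rho(a) \in \K(F)$ for all $a \in \A$. We call
$\phi : \A \to \Mul(\B)$ \emph{absorbing} if
$\phi \sim \phi \oplus \theta$ for every representation $\theta$ on
$\B$. We call it \emph{unitally absorbing} if $\A$ and $\phi$ are unital
and this holds for every unital $\theta$.

\begin{df}
Two representations $\phi, \psi$ on $E$ form a \emph{Cuntz pair} if
$\phi(a) - \psi(a) \in \K(E)$ for all $a \in \A$. They are then called
\emph{properly asymptotically unitarily equivalent}, written
$\phi \pae \psi$, if there is a norm-continuous path
$\{u_t\}_{t \geq 0}$ of unitaries in $1 + \K(E)$ such that
\[
\lim_{t \to \infty} \| u_t \phi(a) u_t^* - \psi(a) \| = 0
\qquad (a \in \A).
\]
\end{df}

For $E = \B$ this agrees with the definition in \cite{DE, LN}: unitaries
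in $\mathbb{C}1 + \B$ can be divided by their scalar parts, and the
condition $u_t\phi(a)u_t^* - \psi(a) \in \B$ is automatic.

The next lemma is the key step. The shift in its proof is a continuous
form of the Eilenberg swindle. That a shift can be made asymptotically
trivial on compact operators is well known (compare
\cite[Lemma 3.12]{GabeO2}).

\begin{lem}
Let $\phi, \psi, \theta : \A \to \Mul(\B)$ be representations such that
$(\phi,\psi)$ is a Cuntz pair and
$\phi \sim \phi \oplus \theta^{\infty}$.

If $\phi \oplus \theta \pae \psi \oplus \theta$, then $\phi \pae \psi$.
\label{lem:Cancellation}
\end{lem}

\begin{proof}
Let $\{\gamma_r\}_{r \in [0,1]}$ be a path of unitaries on
$\mathbb{C}^2$ from the identity to the flip. For an integer $n \geq 0$
and $r \in [0,1]$, define a unitary
$\sigma_{n+r} : l_2 \oplus \mathbb{C} \to l_2$ by
\[
\sigma_{n+r}(\xi, c) =
(\xi_0, \dots, \xi_{n-1}, \gamma_r(c, \xi_n), \xi_{n+1}, \dots).
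\]
The two definitions at an integer agree, so $\{\sigma_t\}_{t \geq 0}$ is
a norm-continuous path.

Put $E = \B \oplus (l_2 \otimes \B)$ and
$\rho = \phi \oplus \theta^{\infty}$, and consider the unitaries
$S_t = 1 \oplus (\sigma_t \otimes 1) : E \oplus \B \to E$. They only mix
copies of $\theta$, so
\begin{equation}
S_t (\rho(a) \oplus \theta(a)) S_t^* = \rho(a) \qquad (a \in \A).
\label{equ:Shift1}
\end{equation}
Moreover,
\begin{equation}
\lim_{t \to \infty} \| S_t (k \oplus 0) S_t^* - k \| = 0
\qquad (k \in \K(E)).
\label{equ:Shift2}
\end{equation}
Indeed, if $k$ is supported on finitely many summands of $E$, then
$S_t(k \oplus 0)S_t^* = k$ for large $t$, and such $k$ are dense in
$\K(E)$.

Choose a unitary $W : \B \to E$ such that $W\phi(a)W^* - \rho(a)$ is
compact for all $a$. Then $W\psi(a)W^* - \rho(a)$ is compact as well.
Adding \eqref{equ:Shift1} and \eqref{equ:Shift2}, we find that the
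unitaries $V_t = W^* S_t (W \oplus 1) : \B \oplus \B \to \B$ satisfy
\[
V_t(\phi(a) \oplus \theta(a))V_t^* \to \phi(a)
\quad \text{and} \quad
V_t(\psi(a) \oplus \theta(a))V_t^* \to \psi(a)
\]
in norm, for all $a \in \A$. Hence, if $\{u_t\}$ implements
$\phi \oplus \theta \pae \psi \oplus \theta$, then the unitaries
$V_t u_t V_t^* \in 1 + \B$ implement $\phi \pae \psi$.
\end{proof}

To apply the lemma under the hypotheses of \cite{LN}, we need the same
two absorption criteria as are used there. Recall that $\B$ has the
\emph{corona factorization property} (CFP) if all full projections in
$\Mul(\B)$ are Murray--von Neumann equivalent to $1$.

\begin{thm}
Let $\A$ be unital and nuclear. A unital representation
$\phi : \A \to \Mul(\B)$ is unitally absorbing in each of the following
cases.
\begin{enumerate}
\item[(a)] $\B$ is simple and purely infinite, and $\pi \circ \phi$ is
injective \cite[Theorems 6 and 17]{EK}.
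\item[(b)] $\B$ has the CFP, and $\pi(\phi(a))$ is full in $\C(\B)$ for
every $a \neq 0$ \cite{KN}.
\end{enumerate}
\label{thm:Absorption}
\end{thm}

\section{Essential codimension}
\label{sec:codimension}

We use the description of $KK(\A,\B)$ as the group of homotopy classes
$[\phi,\psi]$ of Cuntz pairs $\phi, \psi : \A \to \Mul(\B)$
\cite[Chapter 4]{JT}. Put $\J = C([0,1], \B)$, so that $\Mul(\J)$
consists of the bounded strictly continuous functions
$[0,1] \to \Mul(\B)$. A homotopy is a pair of *-homomorphisms
$\Phi, \Psi : \A \to \Mul(\J)$ with $\Phi(a) - \Psi(a) \in \J$ for all
$a$. Addition is given by direct sums, and any pair with equal entries
represents $0$.

The following is the stable uniqueness theorem \cite{Lin, DE}, with the
refinement $u_0 = 1$ from \cite{GS}. We prove it in
Section~\ref{sec:technical}.

\begin{lem}
Let $\phi, \psi : \A \to \Mul(\B)$ be a Cuntz pair with
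$[\phi,\psi] = 0$.

Then there is a representation $\theta : \A \to \Mul(\B)$ such that
$\phi \oplus \theta \pae \psi \oplus \theta$, by a path with $u_0 = 1$.
\label{lem:Stable}
\end{lem}

\begin{thm}
Let $\A, \B$ be separable C*-algebras with $\B$ stable, and let
$\phi, \psi : \A \to \Mul(\B)$ be a Cuntz pair. Assume that $\phi$ is
absorbing, or that both maps are unital and $\phi$ is unitally
absorbing.

Then $[\phi,\psi] = 0$ in $KK(\A,\B)$ if and only if $\phi \pae \psi$.
\label{thm:Uniqueness}
\end{thm}

\begin{proof}
Suppose that $\{u_t\}$ implements $\phi \pae \psi$. The pairs
$(u_t \phi u_t^*, \psi)$ extend to a homotopy over $[0,\infty]$ ending
at $(\psi,\psi)$. Also, $u_0 \oplus u_0^*$ is connected to $1$ through
unitaries in $1 + \M_2(\B)$. Hence
\[
[\phi,\psi] = [\phi \oplus 0, \psi \oplus 0]
= [u_0 \phi u_0^* \oplus 0, \psi \oplus 0] = [u_0 \phi u_0^*, \psi] = 0.
\]

Conversely, suppose that $[\phi,\psi] = 0$, and take $\theta$ and
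$\{u_t\}$ from Lemma~\ref{lem:Stable}. If $\phi$ is absorbing, then
$\phi \sim \phi \oplus \theta^{\infty}$, and
Lemma~\ref{lem:Cancellation} gives $\phi \pae \psi$.

In the unital case the same argument applies once $\theta$ has been made
unital. Let $p = 1 \oplus \theta(1)$ and $F = p(\B \oplus \B)$. Since
$u_t p u_t^* \to p$, the operator $p u_t p \in 1 + \K(F)$ is invertible
for large $t$, and the unitary $u_t'$ in its polar decomposition
satisfies $\|u_t' - u_t p\| \to 0$. So a tail of the path $\{u_t'\}$
implements $\phi \oplus \theta_0 \pae \psi \oplus \theta_0$, where
$\theta_0$ is the unital representation obtained by restricting $\theta$
to $\theta(1)\B$. Now replace $\theta$ by $\theta_0 \oplus \phi$. This
is a unital representation on $\theta(1)\B \oplus \B$, which is
isomorphic to $\B$ by Kasparov's stabilization theorem
\cite{KasparovStab}.
\end{proof}

In the absorbing case the path we obtain starts at $V_0 u_0 V_0^* = 1$,
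so we have proved all of \cite[Theorem A]{Szabo}. We now deduce the two
theorems of Loreaux and Ng.

\begin{thm}[{\cite[Theorems 3.3 and 3.4]{LN}}]
Let $\A$ be a separable nuclear C*-algebra, let $\B$ be a separable
simple stable C*-algebra, and let $\phi, \psi : \A \to \Mul(\B)$ be a
Cuntz pair. Assume one of the following.
\begin{enumerate}
\item[(a)] $\B$ is purely infinite, and $\pi \circ \phi = \pi \circ \psi$
is injective. Either both maps are unital, or
$\phi \sim \phi \oplus 0$ and $\psi \sim \psi \oplus 0$.
\item[(b)] $\A$ is unital and simple and embeds in $\B$, and both maps
are unital. The algebra $\B$ has a nonzero projection and strict
comparison of positive elements, and its trace simplex has finitely many
extreme points.
\end{enumerate}

Then $[\phi,\psi] = 0$ in $KK(\A,\B)$ if and only if $\phi \pae \psi$.
\label{thm:LN}
\end{thm}

\begin{proof}
We check the hypothesis of Theorem~\ref{thm:Uniqueness}.

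(a): If $\phi$ is unital, use Theorem~\ref{thm:Absorption}(a). Suppose
instead that $\phi \sim \phi \oplus 0$. Let $\A^+$ be $\A$ with a new
unit adjoined, and let $\rho^+$ denote the unital extension to $\A^+$ of
a representation $\rho$. Then $\phi^+ \sim (\phi \oplus 0)^+$, and the
latter map is injective modulo compact operators. By
Theorem~\ref{thm:Absorption}(a), $\phi^+ \sim \phi^+ \oplus \theta^+$
for every $\theta$. Restricting to $\A$ shows that $\phi$ is absorbing.

(b): A simple C*-algebra with strict comparison has the CFP (see
\cite{OPR}). Since $\A$ is simple, the ideal generated by
$\pi(\phi(a))$ contains $\pi(\phi(1)) = 1$ whenever $a \neq 0$. So
Theorem~\ref{thm:Absorption}(b) applies.
\end{proof}

Neither the embedding nor the restriction on extreme traces was needed
in (b).

Finally we return to projections. For projections $P, Q \in \Mul(\B)$
with $P - Q \in \B$, Lee's essential codimension
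$[P:Q] \in KK(\mathbb{C},\B)$ is the class of the pair
$(z \mapsto zP, \ z \mapsto zQ)$. When $\B$ is simple and purely
infinite, every projection in $\Mul(\B) \setminus \B$ is equivalent to
$1$, so the next result contains \cite[Theorem 3.6]{LN}. Its deduction
from the uniqueness theorem follows the one given there.

\begin{thm}
Let $P, Q \in \Mul(\B)$ be projections with $P - Q \in \B$, such that
$P$ and $1-P$ are Murray--von Neumann equivalent to $1$.

Then $[P:Q] = 0$ if and only if $UPU^* = Q$ for some unitary
$U \in 1 + \B$.
\end{thm}

\begin{proof}
For any projection $p \in \Mul(\B)$, the stabilization theorem gives
$P\B \oplus p\B \cong P\B$ and $(1-P)\B \oplus (1-p)\B \cong (1-P)\B$.
So $z \mapsto zP$ is absorbing, and Theorem~\ref{thm:Uniqueness}
applies. A constant path gives the ``if'' direction. If $[P:Q] = 0$,
there is a unitary $u \in 1 + \B$ such that $P' = uPu^*$ satisfies
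$\|P' - Q\| < 1$. Then $Z = 1 + (2Q-1)(P'-Q) \in 1 + \B$ is invertible
and $ZP' = QZ$. Take $U = Z|Z|^{-1}u$.
\end{proof}

\section{Technical lemma}
\label{sec:technical}

It remains to prove Lemma~\ref{lem:Stable}. Two ideas are borrowed.
Representing the whole homotopy on an $L^2$ space goes back to
Kasparov's proof of homotopy invariance \cite{KasparovKK}. Applying
functional calculus to a quasicentral approximate unit, in place of the
derivation theory used in \cite{DE}, is taken from Gabe and Szab\'o
\cite[Section 4]{GS}. Unlike these proofs, ours does not pass through
operator homotopy. (Another treatment of stable uniqueness, by Cuntz, is
cited in \cite{Szabo}; we have not compared it with ours.)

Write $L^2 = L^2[0,1]$, and let $C[0,1]$ act on it by multiplication.
The operators in the next lemma are classical: they are unitary
extensions of Cayley transforms of the Volterra operator.

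\begin{lem}
There is a norm-continuous path $\{w_\lambda\}_{\lambda \geq 0}$ of
unitaries in $1 + \K(\mathbb{C} \oplus L^2)$, with $w_0 = 1$, such that
\[
\lim_{\lambda \to \infty}
\| w_\lambda (g(0) \oplus g) w_\lambda^* - (g(1) \oplus g) \| = 0
\qquad (g \in C[0,1]).
\]
\label{lem:Volterra}
\end{lem}

\begin{proof}
For $(c,f) \in \mathbb{C} \oplus L^2$, let $h$ be the absolutely
continuous solution of
\[
h' = \lambda f - \tfrac{1}{2}\lambda^2 h, \qquad h(0) = c,
\]
and put $w_\lambda(c,f) = (h(1), f - \lambda h)$. Integrating
$(|h|^2)' = |f|^2 - |f - \lambda h|^2$ shows that $w_\lambda$ is an
isometry. The formula
\[
h(s) = e^{-\lambda^2 s/2} c
+ \lambda \int_0^s e^{-\lambda^2(s-r)/2} f(r) \, dr
\]
shows that $w_\lambda - 1$ is Hilbert--Schmidt, is norm-continuous in
$\lambda$, and vanishes at $\lambda = 0$. An isometry of index zero is
unitary, so $w_\lambda$ is unitary.

It suffices to check the limit for the generator $g(s) = s$. For
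$\lambda > 0$, the function $gh$ solves the differential equation with
data $(0, gf + h/\lambda)$, so
\[
w_\lambda(0, gf + h/\lambda) = (h(1), g(f - \lambda h)) + (0, h/\lambda).
\]
In other words,
\[
\bigl( w_\lambda (0 \oplus g) - (1 \oplus g) w_\lambda \bigr)(c,f)
= (1 - w_\lambda)(0, h/\lambda).
\]
Since $\|\lambda h\| \leq \|f\| + \|f - \lambda h\| \leq 2\|(c,f)\|$,
the operator on the left has norm at most $4/\lambda^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Stable}]
Choose a homotopy $\Phi, \Psi : \A \to \Mul(\J)$ with
\[
\Phi(a)(0) = \phi(a), \qquad \Psi(a)(0) = \psi(a), \qquad
\Phi(a)(1) = \Psi(a)(1).
\]
The module $L = L^2 \otimes \B$ is the completion of $\J$ for the inner
product $\int_0^1 \xi(s)^*\eta(s)\,ds$, and $\Mul(\J)$ acts on it by
pointwise multiplication. We take $\theta = \Phi \oplus \Psi$, acting on
$L \oplus L \cong \B$. Then $\phi \oplus \theta$ and
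$\psi \oplus \theta$ act on
\[
E = \B \oplus L \oplus L = H \otimes \B, \qquad
H = \mathbb{C} \oplus L^2 \oplus L^2.
\]

\emph{Step 1: moving the endpoint.}
Let $T_\lambda = (w_\lambda \oplus 1) \otimes 1 \in \mathbb{B}(E)$. For
$x, z \in \Mul(\J)$, write
\begin{equation}
T_\lambda (x(0) \oplus x \oplus z) T_\lambda^*
= (x(1) \oplus x \oplus z) + \Delta_\lambda(x).
\label{equ:Error}
\end{equation}
The error $\Delta_\lambda(x)$ does not depend on $z$, is linear in $x$,
and has norm at most $2\|x\|$. As $\lambda \to \infty$, we have
\begin{align}
\|\Delta_\lambda(x)\| &\to 0 && (x \in \J), \label{equ:Small} \\
\|[k, \Delta_\lambda(x)]\| &\to 0
&& (x \in \Mul(\J), \ k \in \mathbb{B}(H) \otimes \B).
\label{equ:Commute}
\end{align}
For \eqref{equ:Small} it is enough to take $x = g \otimes b$ with
$g \in C[0,1]$ and $b \in \B$, and then Lemma~\ref{lem:Volterra}
applies. For \eqref{equ:Commute} it is enough to take
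$k = k' \otimes b$. Then
$k\Delta_\lambda(x) = (k' \otimes 1)\Delta_\lambda(bx)$ and
$\Delta_\lambda(x)k = \Delta_\lambda(xb)(k' \otimes 1)$. Both tend to
$0$ by \eqref{equ:Small}, because $bx, xb \in \J$.

\emph{Step 2: exchanging $\Phi$ and $\Psi$.}
An approximate unit of $\B$, viewed as constant functions, is an
approximate unit of $\J$. Its convex hull contains an approximate unit
of $\J$ which is quasicentral in $\Mul(\J)$ \cite[Section 1]{Arveson}.
Using separability and linear interpolation, we obtain a
norm-continuous path $\{e_t\}_{t \geq 0}$ of positive contractions in
$\B$ which is an approximate unit for $\J$ and satisfies
$\|[e_t, \Psi(a)]\| \to 0$ for all $a \in \A$. Define unitaries on $E$
by
\[
R_t = 1 \oplus
\begin{pmatrix}
\cos(\frac{\pi}{2} e_t) & -\sin(\frac{\pi}{2} e_t) \\[2pt]
\sin(\frac{\pi}{2} e_t) & \cos(\frac{\pi}{2} e_t)
\end{pmatrix}
\in 1 + \mathbb{B}(H) \otimes \B.
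\]
From now on, $\approx$ means that the difference tends to $0$ in norm as
$t \to \infty$. If $x = \Phi(a)$, $y = \Psi(a)$ and $m \in \Mul(\B)$,
then
\begin{equation}
R_t (m \oplus x \oplus y) R_t^* \approx m \oplus y \oplus x.
\label{equ:Swap}
\end{equation}
Indeed, $R_t$ asymptotically commutes with $m \oplus y \oplus y$. For
$d = x - y \in \J$ we have
$R_t(0 \oplus d \oplus 0)R_t^* \approx 0 \oplus 0 \oplus d$, since
$\cos(\frac{\pi}{2}e_t) \to 0$ and $\sin(\frac{\pi}{2}e_t) \to 1$
strictly in $\Mul(\J)$.

\emph{Step 3: the commutator.}
Let $\{a_j\}$ be a dense sequence in $\A$. The convergence in
\eqref{equ:Commute} is uniform for $k$ in a compact set. So there are
numbers $0 = \lambda_0 < \lambda_1 < \cdots$, tending to infinity, such
that for $n \geq 1$,
\[
\|[R_t, \Delta_\lambda(\Phi(a_j))]\| < 1/n
\qquad (\lambda \geq \lambda_n, \ t \leq n+1, \ j \leq n).
\]
Let $\lambda(t)$ be the piecewise linear function with
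$\lambda(n) = \lambda_n$, and abbreviate $R = R_t$,
$T = T_{\lambda(t)}$ and $\Delta = \Delta_{\lambda(t)}$. Then
\begin{equation}
R \Delta(\Phi(a)) R^* \approx \Delta(\Phi(a)) \qquad (a \in \A).
\label{equ:Fixed}
\end{equation}

Put $u_t = R^* T^* R T$. This is a norm-continuous path of unitaries
with $u_0 = 1$. Since $R - 1 \in \mathbb{B}(H) \otimes \B$ and
$T - 1 \in \K(H) \otimes 1$, the operator $RT - TR = [R-1, T-1]$ lies in
$\K(H) \otimes \B = \K(E)$. Hence $u_t \in 1 + \K(E)$.

Finally, let $a \in \A$, $x = \Phi(a)$ and $y = \Psi(a)$, so that
$x(1) = y(1)$ and $x - y \in \J$. Then
\begin{align*}
RT(x(0) \oplus x \oplus y)T^*R^*
&= R(x(1) \oplus x \oplus y)R^* + R\Delta(x)R^*
&& \text{by \eqref{equ:Error}} \\
&\approx (x(1) \oplus y \oplus x) + \Delta(x)
&& \text{by \eqref{equ:Swap}, \eqref{equ:Fixed}} \\
&\approx (y(1) \oplus y \oplus x) + \Delta(y)
&& \text{by \eqref{equ:Small}} \\
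&= T(y(0) \oplus y \oplus x)T^*
&& \text{by \eqref{equ:Error}} \\
&\approx TR(y(0) \oplus x \oplus y)R^*T^*
&& \text{by \eqref{equ:Swap}.}
\end{align*}
Conjugating by $R^*T^*$ gives
$u_t(\phi(a) \oplus \theta(a))u_t^* \approx \psi(a) \oplus \theta(a)$,
as required.
\end{proof}

\end{document}
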